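\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\M}{\mathrm{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\Poorest}{\textsc{Poorest}}
\newcommand{\Rescue}{\textsc{Rescue}}

\title{\bfseries Optimal Universal and Tailored Online Algorithms\\ for Generalized-Mean Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divisible goods arrive online and must be split among $n$ agents, each of whom has total value one for all the goods. The objective is the $p$-mean of the agents' values, for $p\in[-\infty,1]$. Barman, Khan, and Maiti showed that a single online allocation is $O(\sqrt n\log n)$-competitive for all $p$. Huang, Lee, Shu, and Wang improved this and found the optimal ratio for each $p$ up to polylogarithmic factors.

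We determine the optimal competitive ratio up to an absolute constant factor, uniformly in $n$ and $p$. For fixed $p$ it is $\Theta(\log n)$ at $p=0$, $\Theta(n^{|p|/(|p|+1)})$ for $-1<p<0$, and $\Theta(\sqrt{n\log n})$ for $p<-1$. At $p=-1$ it is $\Theta(\sqrt{n\log\log n}/\log n)$, which is below $\sqrt n$.

We also compute online a \emph{single allocation} that is $O(\sqrt{n\log n})$-competitive for all $p$ and whose ratio, for every $p$, is within a factor $O(\sqrt{\log n})$ of the optimal ratio for that $p$. Both guarantees are best possible, the second even offline.
\end{abstract}

\section{Introduction}

A food bank that hands out perishable donations has to commit each day's supply before it sees the next day's needs. It also has to decide how much total benefit to give up for the sake of its worst-served clients. The generalized means $\M_p(\nu)=(\frac1n\sum_i\nu_i^p)^{1/p}$ of the agents' values describe this trade-off with one parameter. They include social welfare ($p=1$), Nash social welfare ($p=0$), harmonic welfare ($p=-1$), and egalitarian welfare ($p=-\infty$).

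Barman, Khan, and Maiti \cite{BKM} introduced the problem of maximizing $p$-mean welfare online, with divisible goods and additive valuations scaled to sum to one. Their work raises two questions. What is the best competitive ratio for a given $p$? How well can one allocation serve all $p$ at once? We answer both up to absolute constant factors.

\medskip\noindent{\bf Related Work.}
The main theorem of \cite{BKM} is a universal $O(\sqrt n\log n)$ guarantee. Earlier, Banerjee, Gkatzelis, Gorokh, and Jin \cite{BGGJ} obtained an $O(\log n)$ ratio for Nash social welfare. They ruled out $O(\log^{1-\varepsilon}n)$ for this objective and proved an $\Omega(\sqrt n)$ lower bound for egalitarian welfare. For $p>0$, the method of Devanur and Jain \cite{DJ} gives the ratio $1/p$; see \cite{HLSW}.

The closest work, and to our knowledge the state of the art, is by Huang, Lee, Shu, and Wang \cite{HLSW}. Their upper bounds appear in Table~\ref{table}; in particular, they give one algorithm that is $O(\sqrt{n\log n})$-competitive for all $p\le-1$. Their lower bounds are $1/p$ up to a $\log(1/p)$ term for $p\ge1/\log n$, and $\log n$ up to a doubly logarithmic factor near $p=0$. For constant $p\in[-1,0)$ they prove $n^{|p|/(|p|+1)}$ up to a logarithmic term, and for $p\le-1$ they prove $\sqrt n$ up to a lower-order term. They point out that even the power of the logarithm is left open for $p$ slightly below $-1/\log n$. In an offline setting, Kim et al.\ \cite{Kim} study small portfolios of solutions that together approximate all $p$-means.

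\subsection{Our Results}

Throughout, $L=\ln n$, $q=-p$, and $y_+=\max\{y,0\}$. For $\frac12\le q\le2$ put
\[
\Lambda=\min\Big\{L,\frac3{|q-1|}\Big\},\qquad W=\ln\Lambda+(q-1)_+L .
\]
Table~\ref{table} defines a function $\Phi=\Phi(n,p)$. Adjacent rows agree up to a constant factor at their common endpoint. All implied constants in this paper are independent of both $n$ and $p$. We assume that $n$ exceeds a suitable absolute constant; for smaller $n$ the optimal ratio is trivially between $1$ and $n$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\caption{The optimal competitive ratio is $\Theta(\Phi(n,p))$.}\label{table}
\begin{tabular}{|l|l|l|}
\hline
Range & $\Phi(n,p)$ & Best earlier upper bound\\ \hline
$1/L\le p\le1$ & $1/p$ & $O(1/p)$ \cite{DJ,HLSW}\\ \hline
$|p|\le1/L$ & $L$ & $O(L)$ \cite{BGGJ,HLSW}\\ \hline
$1/L\le q\le1/2$ & $n^{\frac q{q+1}}\big(1+\frac1{q^2L}\big)$ & $O(n^qL)$ if $q=o(1)$; as below if $q=\Omega(1)$ \cite{HLSW}\\ \hline
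$1/2\le q\le1$ & $n^{\frac q{q+1}}\sqrt W/\Lambda$ & $O\big(n^{\frac q{q+1}}L^{\frac1{q+1}}\big)$ \cite{HLSW}\\ \hline
$1\le q\le2$ & $\sqrt{nW}/\Lambda$ & $O(\sqrt{nL})$ \cite{HLSW}\\ \hline
$2\le q\le\infty$ & $\sqrt{nL}$ & $O(\sqrt{nL})$ \cite{HLSW}\\ \hline
\end{tabular}
\end{table}

\noindent{\bf Upper Bounds.}
Our first theorem strengthens the universal guarantee of \cite{BKM}.

\begin{theorem}\label{thm:universal}
One can compute online a single allocation whose competitive ratio is
\[
O\Big(\min\big\{\sqrt{n\log n},\ \sqrt{\log n}\cdot\Phi(n,p)\big\}\Big)
\]
simultaneously for all $p\in[-\infty,1]$.
\end{theorem}

\begin{theorem}\label{thm:tailored}
For every $p\in[-\infty,1]$ there is an $O(\Phi(n,p))$-competitive online algorithm.
\end{theorem}

The second term in Theorem~\ref{thm:universal} and rows three to five of Theorem~\ref{thm:tailored} are new. The first term in Theorem~\ref{thm:universal} is essentially due to \cite{HLSW}, and the other rows are known. We include their short proofs because we need them for a wider class of algorithms. For harmonic welfare, Theorem~\ref{thm:tailored} lowers the record from $O(\sqrt{n\log n})$ to $O(\sqrt{n\log\log n}/\log n)$.

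\medskip\noindent{\bf Lower Bounds.}
Neither theorem can be improved by more than a constant factor.

\begin{theorem}\label{thm:lower}
For every $p\in[-\infty,1]$, every online algorithm has competitive ratio $\Omega(\Phi(n,p))$. This also holds for randomized algorithms against an oblivious adversary.
\end{theorem}

In particular, Nash social welfare requires $\Omega(\log n)$, and egalitarian welfare requires $\Omega(\sqrt{n\log n})$. One might hope for a single allocation with ratio $O(\Phi(n,p))$ for all $p$. The next theorem refutes this, since $\Phi\le2$ for $p\ge1/2$.

\begin{theorem}\label{thm:offline}
There is an instance with $n$ agents in which every allocation is a factor $\Omega(\sqrt{\log n})$ below the optimal $p$-mean welfare for some $p\in[\frac12,\frac23]$.
\end{theorem}

\section{Notation and Preliminaries}

Good $t\in\{1,\dots,T\}$ arrives in round $t$ and has value $v_i^t\ge0$ for agent $i\in[n]$, where $\sum_tv_i^t=1$. The algorithm immediately chooses fractions $x_i^t\ge0$ with $\sum_ix_i^t\le1$. Agent $i$ obtains the value $\sum_tx_i^tv_i^t$. We write $\OPT_p$ for the largest $p$-mean welfare of any allocation. The competitive ratio is the supremum, over instances, of $\OPT_p$ divided by the algorithm's welfare. For the upper bounds we cut every good into $n$ identical pieces, so that $v_i^t\le1/n$.

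Let $R_i^t=\sum_{s>t}v_i^s$ be the \emph{remaining value} of agent $i$. For a benchmark allocation $\omega$, let $w_i^t$ be her value from the first $t$ goods, and let $w_i=w_i^T$. Then $w_i\le w_i^t+R_i^t$. Unless stated otherwise, $\omega$ is optimal for the exponent under discussion. For $0<q<\infty$ we write
\[
S=\sum_iw_i^{-q}\ \ge\ n .
\]

For a probability vector $\mu$, the weighted mean $\M_p(y;\mu)=(\sum_i\mu_iy_i^p)^{1/p}$ is nondecreasing in $p$; at $p=0$ it is the weighted geometric mean. For finite $p$ and positive $w$,
\begin{equation}\label{eq:weighted}
\frac{\M_p(U)}{\M_p(w)}=\M_p\big((U_i/w_i)_i;\mu\big),\qquad\text{where }\mu_i=\frac{w_i^p}{\sum_jw_j^p}.
\end{equation}
Finally, the weighted AM--GM inequality gives $y^q\le1+qy^{1+q}$ for $q,y>0$. Taking $y=w_i/(\rho V_i)$, we get, for all positive $\rho,V_i,w_i$,
\begin{equation}\label{eq:amgm}
V_i^{-q}\le\rho^qw_i^{-q}+\frac q\rho\,w_iV_i^{-1-q}.
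\end{equation}

\section{Online Algorithm}

A \emph{scheme} gives each agent, in round $t$, a \emph{credit} $c_i^t\in[0,1]$. It has \emph{load} $\sigma$ if $\sum_ic_i^t\le\sigma$ in every round. The \emph{virtual value} of agent $i$ is
\[
V_i^t=\frac1n+\sum_{s\le t}c_i^sv_i^s,\qquad V_i=V_i^T .
\]
A scheme of load $\sigma$ yields the online allocation $x_i^t=(c_i^t+1/n)/(\sigma+1)$, in which agent $i$ obtains exactly $V_i/(\sigma+1)$. Counting a uniform share in advance in this way is an idea of \cite{BGGJ}. Note that
\[
1/n\le V_i^{t-1}\le V_i^t\le\min\{2V_i^{t-1},2\}.
\]
Our schemes obey some of the following rules in every round $t$.

\begin{description}
\item[$\Greedy(a)$, for $0\le a\le2$.] The \emph{score} of agent $i$ is $v_i^t(V_i^{t-1})^{-a}$. Some agent whose score is at least $1/e$ times the largest score gets credit $1$.
\item[$\Poorest(\Gamma)$, for an integer $\Gamma\le n$.] Let $Q_i^t=V_i^t+R_i^t/\Gamma$. The $\Gamma$ agents with the smallest $Q_i^{t-1}$ each get credit at least $1/\Gamma$.
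\item[$\Rescue(q,\Gamma)$.] Agent $i$ is \emph{active} if $R_i^{t-1}>\Gamma V_i^{t-1}$. Let $g_i^t=v_i^t(R_i^{t-1})^{-1-q}$ if she is active, and $g_i^t=0$ otherwise. If $A^t=\sum_jg_j^t$ is positive, every agent $i$ gets credit at least $g_i^t/A^t$.
\end{description}

The scaling assumption makes $R_i^t$ available online. Each rule can be met with load $1$. Several rules can be met together by giving each agent the largest credit that any of them requests. The guarantees below hold for \emph{every} scheme that obeys the stated rules, whatever other credits it gives.

The rule $\Poorest$ is a discrete form of the regularized egalitarian rule of \cite{HLSW}, which in turn refines the vulnerable sets of \cite{BKM}. The rule $\Rescue$ is the new ingredient. It modifies proportional allocation (see \cite{BGGJ}) to favor agents who are running out of remaining value.

The next lemma extends the Fundamental Lemma of Nashian Allocation of \cite{HLSW} to other exponents and to agent-specific times.

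\begin{lemma}\label{lem:greedy}
If a scheme obeys $\Greedy(a)$, then for every allocation $\omega$ and all $t_1,\dots,t_n\in\{0,\dots,T\}$,
\[
\sum_iw_i^{t_i}(V_i^{t_i})^{-a}\le11\sum_i\int_{1/n}^{V_i}y^{-a}\,dy .
\]
\end{lemma}
\begin{proof}
Let $\pi_t$ be the largest score in round $t$. Since virtual values never decrease, the left side is at most $\sum_t\sum_i\omega_i^tv_i^t(V_i^{t-1})^{-a}\le\sum_t\pi_t$. The agent $j$ chosen by the rule in round $t$ has
\[
\int_{V_j^{t-1}}^{V_j^t}y^{-a}\,dy\ge v_j^t(2V_j^{t-1})^{-a}\ge\frac{\pi_t}{4e}.
\]
Sum over $t$ and use $4e<11$.
\end{proof}

For $0<\varepsilon\le1$, the lemma gives
\begin{align}
\sum_i\frac{w_i^{t_i}}{V_i^{t_i}}&\le12nL&&\text{under }\Greedy(1),\label{eq:nash}\\
\sum_i\frac{w_i^{t_i}}{V_i^{t_i}\,(nV_i^{t_i})^{\varepsilon}}&\le\frac{11n}{\varepsilon}&&\text{under }\Greedy(1+\varepsilon).\label{eq:eps}
\end{align}
The following proposition, proved in Section~\ref{sec:tight}, says which rules suffice for each $p\ge-2$.

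\begin{proposition}\label{prop:rules}
A scheme satisfies $\OPT_p=O(\Phi)\cdot\M_p(V)$ in each of these cases:
\begin{enumerate}
\item[(i)] $1/L\le p\le1$, and it obeys $\Greedy(1-p)$;
\item[(ii)] $|p|\le1/L$, and it obeys $\Greedy(1)$;
\item[(iii)] $1/L\le q\le1/2$, and it obeys $\Greedy(1)$ and $\Greedy(1+q)$.
\end{enumerate}
Moreover, there is an absolute constant $C_0\ge1$ with the following property.
\begin{enumerate}
\item[(iv)] If $1/2\le q\le2$ and $C_0\Phi\le\Gamma\le n^{0.51}$, then every scheme that obeys $\Greedy(1+\frac1{2W})$ and $\Rescue(q,\Gamma)$ satisfies $\OPT_p\le81\Gamma\cdot\M_p(V)$.
\end{enumerate}
\end{proposition}

\section{Universal Online Algorithm for Maximizing $p$-Mean Welfare}

We prove Theorem~\ref{thm:universal} by averaging two allocations. The first comes from a scheme of constant load. The second comes from a scheme that obeys a continuum of rules with load only $O(\sqrt L)$.

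\subsection{Universal Guarantee with Constant Load}

For $p\le-1$ the next proof follows the approach of \cite{HLSW}, and for $p\ge-1$ that of \cite{BKM}.

\begin{lemma}\label{lem:poorest}
Let $\Gamma=\lceil5\sqrt{nL}\rceil$. A scheme that obeys $\Greedy(1)$ and $\Poorest(\Gamma)$ satisfies $\OPT_p\le4\Gamma\cdot\M_p(V)$ for all $p\in[-\infty,1]$.
\end{lemma}
\begin{proof}
Let $\mathcal B^t=\{i:w_i^t>\Gamma V_i^t\}$. By \eqref{eq:nash}, $|\mathcal B^t|\le12nL/\Gamma\le\Gamma/2$ for every $t$.

\emph{Case I: $p\le-1$.} Let $z=\min_iV_i$. If $z\ge1/\Gamma$, then $V_i\ge w_i/\Gamma$ for all $i$ and we are done. Otherwise take an agent $i$ with $V_i=z$. As $Q_i^0>z=Q_i^T$, there is a round $t$ with $Q_i^{t-1}>z\ge Q_i^t$. A credit of at least $1/\Gamma$ prevents $Q_i$ from decreasing, so $i$ was not among the $\Gamma$ agents selected in round $t$. Also $Q_i^{t-1}\le z+1/(n\Gamma)\le2z$. Hence $\Gamma$ agents $j$ have $Q_j^{t-1}\le2z$. At least $\Gamma/2$ of them lie outside $\mathcal B^{t-1}$, and each of those satisfies
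\[
w_j\le w_j^{t-1}+R_j^{t-1}\le\Gamma Q_j^{t-1}\le2\Gamma z .
\]
This settles $p=-\infty$. For finite $q\ge1$ it gives $\frac\Gamma2z^{-q}\le(2\Gamma)^qS$, and therefore
\[
\sum_iV_i^{-q}\le\Gamma^qS+|\mathcal B^T|\,z^{-q}\le(4\Gamma)^qS .
\]

\emph{Case II: $-1\le p\le1$.} Let $a\ge1/n$ be the $p$-mean of the $V_i$ with $i\notin\mathcal B^T$. The $p$-mean over all agents is a weighted $p$-mean of the $p$-means over $\mathcal B^T$ and over its complement. It thus lies between their weighted harmonic and arithmetic means. Using $w_i\le1$ and $V_i\ge1/n$, we get
\[
\M_p(w)\le\Gamma a+\frac{|\mathcal B^T|}n\le2\Gamma a,\qquad \frac1{\M_p(V)}\le\frac1a+|\mathcal B^T| .
\]
Since also $\M_p(w)\le1$, we conclude that $\M_p(w)/\M_p(V)\le2\Gamma+|\mathcal B^T|\le3\Gamma$.
\end{proof}

\begin{lemma}\label{lem:threehalves}
A scheme that obeys $\Greedy(3/2)$ satisfies $\OPT_p=O(n^{q/(q+1)})\cdot\M_p(V)$ for all $q\in[\frac12,1]$.
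\end{lemma}
\begin{proof}
Since $nV_i\ge1$, inequality \eqref{eq:eps} with $\varepsilon=1/2$ gives $\sum_iw_iV_i^{-1-q}\le22n^{1+q}$. Summing \eqref{eq:amgm} with $\rho=n^{q/(q+1)}$ yields $\sum_iV_i^{-q}\le\rho^q(S+22n)\le23\rho^qS$.
\end{proof}

\subsection{Obeying Many Rules at Once}

The next lemma rests on the classical piecewise-linear approximation of convex functions (see \cite{Rote}). The sum in part (b) is the Shtarkov sum \cite{Sht} of a one-parameter exponential family.

\begin{lemma}\label{lem:cover}
Let $\ell_1,\dots,\ell_k$ be affine functions on a compact interval $J$, with slopes in an interval of length $D>0$. Let $m=\lceil\sqrt{D|J|}\rceil\ge1$.
\begin{enumerate}
\item[(a)] There is a set of at most $2m$ indices that contains, for each $y\in J$, an index $i$ with $\ell_i(y)\ge\max_j\ell_j(y)-1$.
\item[(b)] $\displaystyle\sum_i\max_{y\in J}\frac{e^{\ell_i(y)}}{\sum_je^{\ell_j(y)}}\le4em$.
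\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi=\max_j\ell_j$ in (a), and $\varphi=\ln\sum_je^{\ell_j}$ in (b). In both cases $\varphi$ is convex, with slopes in an interval of length $D$. Cut $J$ at $m-1$ equally spaced points, and also where the slope of $\varphi$ passes $m-1$ equally spaced values. This gives at most $2m$ pieces. Each has length at most $|J|/m$, and in its interior the slope varies by at most $D/m$. On each piece, $\varphi$ is therefore within $D|J|/m^2\le1$ of its chord and of any supporting line at the midpoint.

For (a), choose for each piece an index that attains the maximum at the midpoint. For (b), on each piece $\ell_i-\varphi$ is at most $1$ plus the difference between $\ell_i$ and the chord. That difference is affine, so it is largest at an endpoint. At each endpoint $\sum_ie^{\ell_i-\varphi}=1$, so each piece contributes at most $2e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

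The first scheme obeys $\Greedy(1)$, $\Greedy(3/2)$, and $\Poorest(\lceil5\sqrt{nL}\rceil)$, with load $3$. By Lemma~\ref{lem:poorest}, its allocation is $O(\sqrt{nL})$-competitive for all $p$, which is $O(\Phi)$ for $q\ge2$. For $\frac12\le q\le1-L^{-1/2}$ we have $\Lambda\le3\sqrt L$ and $W\ge1$. Hence Lemma~\ref{lem:threehalves} gives the ratio $O(\sqrt L\,\Phi)$ in that range.

For the second scheme, apply Lemma~\ref{lem:cover}(a) in each round to the functions $a\mapsto\ln v_i^t-a\ln V_i^{t-1}$ on $[0,2]$, over the agents with $v_i^t>0$. Their slopes lie in an interval of length $\ln(2n)$. Giving credit $1$ to the $O(\sqrt L)$ selected agents meets $\Greedy(a)$ for all $a\in[0,2]$.

Next, cover $[1-L^{-1/2},1+1/L]$ by $O(\sqrt L)$ intervals of length at most $1/L$. Cover $[1+1/L,2]$ by the intervals $[1+2^k/L,1+2^{k+1}/L]$, $k\ge0$, truncated at $2$. On each of these intervals $J$, the quantities $\Lambda$, $W$, and $\Phi$ vary by at most a constant factor. Put $\Gamma_J=C_0\max_{q\in J}\Phi(n,-q)$, which is at most $n^{0.51}$.

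The rules $\Rescue(q,\Gamma_J)$, $q\in J$, all have the same active agents. For an active agent with $v_i^t>0$, the function $q\mapsto\ln g_i^t$ is affine with slope $\ln(1/R_i^{t-1})\in[0,L]$. By Lemma~\ref{lem:cover}(b), the credits $\max_{q\in J}g_i^t/A^t$ meet all these rules with load $O(1+\sqrt{L|J|})$. Summed over all $J$, this is $O(\sqrt L)$.

So one scheme of load $O(\sqrt L)$ obeys all the rules above. By Proposition~\ref{prop:rules}, its allocation is $O(\sqrt L\,\Phi)$-competitive for $p\ge-1/2$ and for $1-L^{-1/2}\le q\le2$. Averaging the two allocations loses a factor of at most $2$. \qed

\section{Tight Online Algorithms for Maximizing $p$-Mean Welfare}\label{sec:tight}

This section proves Proposition~\ref{prop:rules}. Theorem~\ref{thm:tailored} follows from it with $\Gamma=C_0\Phi$ in part (iv), together with Lemma~\ref{lem:poorest} for $q\ge2$. Each case uses a scheme of load at most $2$.

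\subsection{Tight Guarantee for $p\ge-1/L$}

These two arguments are known \cite{DJ,HLSW}. For (i), Lemma~\ref{lem:greedy} gives $\sum_iw_iV_i^{p-1}\le\frac{11}p\sum_iV_i^p$. By H\"older's inequality,
\[
\sum_iw_i^p\le\Big(\sum_iw_iV_i^{p-1}\Big)^p\Big(\sum_iV_i^p\Big)^{1-p}\le\Big(\frac{11}p\Big)^p\sum_iV_i^p .
\]
For (ii), let $\omega$ be the average of an optimal allocation and the uniform allocation. Then $\M_p(w)\ge\OPT_p/2$ and $\frac1{2n}\le w_i\le1$. The weights in \eqref{eq:weighted} thus satisfy $\mu_i\le(2n)^{|p|}/n\le e^2/n$. Comparing with the weighted harmonic mean and using \eqref{eq:nash}, we get $\M_p(w)/\M_p(V)\le\sum_i\mu_iw_i/V_i\le12e^2L$.

\subsection{Tight Guarantee for $-1/2\le p\le-1/L$}

The idea is that $\Greedy(1)$ serves half of the agents much better than required. Their slack pays for the error term in \eqref{eq:amgm}.

Let $\rho=120\Phi$ and $z=qL\ge1$. We have $\Phi\ge Le^{2z/3}/z^2$ and $z^2e^{-z/3}\le5$, so $\rho/(24L)\ge e^{z/3}$. Hence
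\[
\gamma:=1-\Big(\frac{24L}\rho\Big)^q\ge1-e^{-q^2L/3}\ge\frac1{3\,(1+1/(q^2L))},
\]
where we used $1-e^{-y}\ge y/(1+y)$. It follows that $\gamma\rho^{1+q}\ge40n^q$.

By \eqref{eq:nash}, at least $n/2$ agents have $w_i\le24LV_i$. Each of them satisfies
\[
V_i^{-q}\le(1-\gamma)\rho^qw_i^{-q}\le\rho^qw_i^{-q}-\gamma\rho^q .
\]
For the other agents we use \eqref{eq:amgm}. By \eqref{eq:eps}, $q\sum_iw_iV_i^{-1-q}\le11n^{1+q}$. Altogether,
\[
\sum_iV_i^{-q}\le\rho^qS-\frac{\gamma\rho^qn}2+\frac{11n^{1+q}}\rho\le\rho^qS .
\]
This proves (iii).

\subsection{Tight Guarantee for $-2\le p\le-1/2$}

We now prove (iv). We use that $\Lambda\ge3$, $W\ge1$, and $\Lambda^{|q-1|}\le\Lambda^{3/\Lambda}=O(1)$. Also, $W\le\Lambda$ when $q\le1$. Set
\[
\tau=\Lambda^4\,n^{(q-1)_+/(2q)-1}.
\]
From the definitions and $\Gamma\le n^{0.51}$,
\begin{equation}\label{eq:tau}
\ln(n\tau)\le4W,\qquad\Gamma\tau\le n^{-1/5},\qquad\Phi^{1+q}\tau^q=W^{(1+q)/2}\Lambda^{3q-1}\ge W .
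\end{equation}

Since $2\le\Gamma<n$, every agent is active in round $1$. An agent who becomes inactive stays inactive. Let $t_i$ be the last round in which agent $i$ is active, and put
\[
r_i=R_i^{t_i},\qquad\widehat V_i=V_i^{t_i},\qquad P=\sum_ir_i^{-q}.
\]
In an active round we have $R_i^{t-1}>2/n$, and so $R_i^t\ge R_i^{t-1}/2$. Therefore $r_i\ge\Gamma V_i^{t_i-1}/2\ge\Gamma\widehat V_i/4$. The choice of $t_i$ gives $r_i\le\Gamma\widehat V_i$, which is trivial if $t_i=T$. Thus
\begin{equation}\label{eq:exit}
r_i/\Gamma\le\widehat V_i\le4r_i/\Gamma .
\end{equation}
In particular, $\sum_iV_i^{-q}\le\Gamma^qP$. As $q\ge1/2$, it suffices to prove that $P\le9S$.

Call agent $i$ \emph{bad} if $w_i^{t_i}\ge r_i$. Any other agent has $w_i\le2r_i$, so these agents contribute at most $4S$ to $P$. The greedy rule limits the number of bad agents, and the rescue rule limits the contribution of each.

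\begin{lemma}\label{lem:fewbad}
$\displaystyle\sum_{i\ \mathrm{bad}}\min\{1,(\Gamma\tau/r_i)^q\}=O(nW/\Gamma)$.
\end{lemma}
\begin{proof}
Let $\varepsilon=1/(2W)\le q$. By \eqref{eq:tau}, $(n\tau)^\varepsilon\le e^2$. Together with \eqref{eq:exit}, this gives
\[
(n\widehat V_i)^{-\varepsilon}\ge e^{-2}\min\{1,(\tau/\widehat V_i)^q\}\ge\frac{e^{-2}}{16}\min\{1,(\Gamma\tau/r_i)^q\}.
\]
A bad agent also has $w_i^{t_i}/\widehat V_i\ge\Gamma/4$. Substitute both bounds into \eqref{eq:eps}.
\end{proof}

\begin{lemma}\label{lem:rescue}
If $r_i\le\Gamma\tau$, then $\displaystyle r_i^{-q}=O\Big(\frac{(\Gamma\tau)^{(1-q)_+}}{\Gamma\Lambda^2}\Big)\cdot P$.
\end{lemma}
\begin{proof}
If agent $j$ is active in round $t$, then $g_j^t\le\int_{R_j^t}^{R_j^{t-1}}y^{-1-q}\,dy$. Hence $\sum_tA^t\le P/q\le2P$. In an active round of agent $i$, the bound $R_i^t\ge R_i^{t-1}/2$ gives
\[
\sqrt{v_i^tg_i^t}=v_i^t(R_i^{t-1})^{-(1+q)/2}\ge2^{-3/2}\int_{R_i^t}^{R_i^{t-1}}y^{-(1+q)/2}\,dy .
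\]
Let $I=\int_{r_i}^1y^{-(1+q)/2}\,dy$. By the Cauchy--Schwarz inequality, summing over the rounds $t\le t_i$ with $A^t>0$,
\[
\widehat V_i\ge\sum_t\frac{v_i^tg_i^t}{A^t}\ge\frac{\big(\sum_t\sqrt{v_i^tg_i^t}\big)^2}{\sum_tA^t}\ge\frac{I^2}{16P}.
\]
A change of variable gives $I=\int_0^{\ln(1/r_i)}e^{(q-1)s/2}\,ds$, and $\ln(1/r_i)\ge L/5\ge\Lambda/5$ by \eqref{eq:tau}. Keep only an interval of length $\Lambda/5$ at the end where the integrand is largest. As $|q-1|\Lambda\le3$, this shows
\[
I\ge\frac\Lambda5\,e^{-3/10}\,r_i^{-(q-1)_+/2}.
\]
Combining these bounds with $\widehat V_i\le4r_i/\Gamma$, we get $r_i^{-1-(q-1)_+}=O(P/(\Gamma\Lambda^2))$. Multiply by $r_i^{(1-q)_+}\le(\Gamma\tau)^{(1-q)_+}$.
\end{proof}

By Lemma~\ref{lem:fewbad} and \eqref{eq:tau}, the bad agents with $r_i>\Gamma\tau$ contribute to $P$ at most
\[
O\Big(\frac{nW}{\Gamma^{1+q}\tau^q}\Big)=O(\Phi/\Gamma)\cdot n .
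\]
By Lemmas~\ref{lem:fewbad} and~\ref{lem:rescue}, the bad agents with $r_i\le\Gamma\tau$ contribute $O(\eta)\cdot P$, where
\[
\eta=\frac{nW(\Gamma\tau)^{(1-q)_+}}{\Gamma^2\Lambda^2}=
\begin{cases}
(\Phi/\Gamma)^2&\text{if }q\ge1,\\
(\Phi/\Gamma)^{1+q}\,W^{(1-q)/2}\Lambda^{3(1-q)}&\text{if }q\le1.
\end{cases}
\]
In both cases $\eta=O(\Phi/\Gamma)$. So if $C_0$ is a large enough absolute constant, then $P\le4S+(n+P)/2$. As $n\le S$, this gives $P\le9S$ and completes the proof of Proposition~\ref{prop:rules}.

\section{Lower Bounds}

It suffices to prove Theorem~\ref{thm:lower} for deterministic algorithms. Indeed, the expected allocation of a randomized algorithm defines a deterministic online algorithm. By concavity of $\M_p$, its welfare on each instance is at least the expected welfare of the randomized one.

Fix a deterministic algorithm, and let $U_i$ be the value it gives to agent $i$. Values not specified below are zero. A \emph{private good} is valued by only one agent. A \emph{closing good} is valued by each agent at her entire remaining value.

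Selecting the worst-served members of a group and compensating the others with private goods is a device from \cite{BGGJ,BKM}. The shrinking set of contenders in Section~\ref{sec:lowerneg} is a form of the upper triangular instances used in \cite{HLSW}. Our additional tool is a staggered construction in which many scales of value compete for the same goods.

\subsection{The Ladder}

A \emph{ladder} has $B$ batches of $m$ agents each, a height $H\le B$, a stopping number $b\le m/H$, and a base $\beta>0$. Its goods are numbered $g=2,\dots,B+H$. Initially all its agents are \emph{climbing}.

When good $g$ arrives, batch $j$ is \emph{on rung $h=g-j$}, provided that $1\le h\le H$. The climbing agents of such a batch value the good at $2^h\beta$. After the good is allocated, in each such batch the $b$ climbing agents who have so far obtained the least value from this ladder \emph{stop at rung $h$}. They are no longer climbing.

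Each agent's total value for the goods of the ladder is below $2^{H+1}\beta$. Each batch arrives on rung $h$ with $m_h=m-(h-1)b$ climbing agents. Let $2^h\beta y_h$ be the average value obtained from the ladder by the $Bb$ agents who stop at rung $h$.

\begin{lemma}\label{lem:ladder}
$\sum_{h=1}^Hm_hy_h\le4$.
\end{lemma}
\begin{proof}
Let $z_{jk}$ be the total fraction of good $j+k$ given to the climbing agents of batch $j$. Then $\sum_{j,k}z_{jk}\le B+H\le2B$. By the end of rung $h$, batch $j$ has obtained total value $\sum_{k\le h}2^k\beta z_{jk}$. The agents who stop are the poorest among $m_h$ agents, so their average is at most $1/m_h$ times this total. Thus $m_hy_h\le\frac1B\sum_j\sum_{k\le h}2^{k-h}z_{jk}$. Sum over $h$.
\end{proof}

\subsection{Lower Bound for $p\ge-L^{-1/2}$}

For $p>1/4$ there is nothing to prove, since $\Phi\le4$. Otherwise set
\[
H=\Big\lfloor\tfrac14\min\{L,1/|p|\}\Big\rfloor\ge1 .
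\]
Then $H|p|\le1/4$ and $2^H\le n^{0.18}$. We use ladders of height $H$ with $b=1$. The benchmark gives each agent who stops at rung $h$ a $1/H$ share of the good of that rung, and nothing else, so $w_i=2^h\beta/H$. This is feasible because at most $H$ agents stop in any round.

\begin{lemma}\label{lem:third}
Let $N$ be the set of the $BH$ agents who stop in such a ladder. Suppose that they obtain on average at most $\beta/(Hm)$ from goods outside this ladder. Then the $\frac13$-mean of $(U_i/w_i)_{i\in N}$, with weights proportional to $w_i^p$, is at most $512/m$.
\end{lemma}
\begin{proof}
Write $U_i=U_i'+U_i''$, where $U_i'$ is obtained from this ladder. Since $m\ge H$, we have $m_h\ge\frac mH(H-h+1)$, and so $\sum_hm_h^{-1/2}\le2H/\sqrt m$. By Jensen's inequality, H\"older's inequality, and Lemma~\ref{lem:ladder},
\[
\frac1{|N|}\sum_{i\in N}\Big(\frac{U_i'}{w_i}\Big)^{1/3}
\le\frac1H\sum_h(Hy_h)^{1/3}
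\le H^{-2/3}\Big(\sum_hm_hy_h\Big)^{1/3}\Big(\sum_hm_h^{-1/2}\Big)^{2/3}
\le\Big(\frac{16}m\Big)^{1/3}.
\]
As $w_i\ge\beta/H$, the average of $(U_i''/w_i)^{1/3}$ is at most $m^{-1/3}$. The weights differ by a factor of at most $2^{H|p|}\le2$. Hence the weighted average of $(U_i/w_i)^{1/3}$ is at most $2(16^{1/3}+1)m^{-1/3}\le8m^{-1/3}$.
\end{proof}

\noindent\emph{Case I: $-1/L\le p\le1/4$.}
Run one ladder with $m=H$, $B=\lfloor n/H\rfloor$, and $\beta=2^{-H-2}$. All its agents stop. Each of the fewer than $H$ leftover agents has a private good of value $1$, which the benchmark gives to her. The instance ends with a closing good.

The closing good yields total value at most $1$, and $1/(BH)\le\beta/H^2$, so Lemma~\ref{lem:third} applies. Every $w_i$ lies in $[\beta/H,1]$, so every $w_i^p$ is $\Theta(1)$. The leftover agents thus have total weight $O(H/n)$ in \eqref{eq:weighted}, and they satisfy $U_i/w_i\le1$. Since $p\le1/3$,
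\[
\frac{\M_p(U)}{\M_p(w)}\le\big(8H^{-1/3}+O(H/n)\big)^3=O(1/H)=O(1/\Phi).
\]

\noindent\emph{Case II: $1/L\le q\le L^{-1/2}$.}
Let $z=qL\in[1,\sqrt L]$, $k=\lfloor e^z/z\rfloor\ge2$, and $m=kH$. Then $m=\Theta(n^q/(q^2L))=\Omega(\Phi)$. Also $m=n^{o(1)}$, and $m^q\le H^qe^{qz}=O(1)$.

First run a ladder with $B_1=\lfloor n/m\rfloor$ batches of size $m$ and base $\beta_1=m/B_1\le2m^2/n$. The $B_1(k-1)H\ge n/4$ participants who do not stop then enter a second ladder, with batches of size $H$ and base $\beta_2=2^{-H-2}$. All of them stop there. The fewer than $m$ leftover agents have private goods of value $1$, and the instance ends with a closing good. This is consistent with the scaling, since $2^{H+1}(\beta_1+\beta_2)\le1$.

Lemma~\ref{lem:third} applies to both ladders. Agents who stop in the first obtain on average at most $1/(B_1H)=\beta_1/(Hm)$ elsewhere. Agents who stop in the second obtain on average at most $2^{H+1}\beta_1+4/n\le n^{-0.8}\le\beta_2/H^2$ elsewhere.

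Let $\kappa_1,\kappa_2,\kappa_3$ be the total weights in \eqref{eq:weighted} of these two groups and of the leftover agents. The first group has at least $n/(2k)\ge nze^{-z}/2$ members. Each has $w_i\le2^{H+1}m^2/n$, and hence $w_i^{-q}=\Omega(e^z)$. So $S=\Omega(nz)$. All other agents have $w_i^{-q}=O(1)$. Therefore $\kappa_2=O(1/z)$ and $\kappa_3=O(m/n)$.

As $p<0$, the ratio in \eqref{eq:weighted} is at most the weighted geometric mean. Within each of the two groups, the geometric mean is at most the $\frac13$-mean. Using $\ln k\le z$, we obtain
\[
\frac{\M_p(U)}{\M_p(w)}\le\Big(\frac{512}m\Big)^{\kappa_1}\Big(\frac{512}H\Big)^{\kappa_2}\le\frac{512}m\,k^{\kappa_2}m^{\kappa_3}=O(1/m)=O(1/\Phi).
\]

\subsection{Lower Bound for $p\le-L^{-1/2}$}\label{sec:lowerneg}

Here the adversary picks a rung that the algorithm has neglected. It then uses up the remaining value of the agents who stopped there, while concealing which of them will matter.

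\begin{lemma}\label{lem:chain}
Let $0<q<\infty$, let $H,K\ge1$ be integers, and let $G=2^{K+1}H^2$. Suppose that $B=\lfloor nH/G\rfloor\ge2^{H+3}H^2$. Put $\theta=\frac{1-q}{1+q}$ and $Z=\sum_{\ell=1}^K2^{\theta\ell}$. Then the competitive ratio is at least $\frac G{11}(1+E_1+E_2)^{-1/q}$, where
\[
E_1=\frac{2G}H\Big(\frac{2^{H+3}HG}n\Big)^q,\qquad E_2=Z^{1+q}\Big(\frac{2G^2}{nH}\Big)^q .
\]
\end{lemma}
\begin{proof}
Run a ladder of height $H$ with $B$ batches, $b=2^K$, $m=2Hb=G/H$, and $\beta=G/(Bb)=2H^2/B$. Since $2^{H+1}\beta\le1/2$, every agent retains remaining value above $1/2$. As $m_h\ge m/2$, Lemma~\ref{lem:ladder} gives a rung $h$ with $y_h\le8/G$. Put
\[
\alpha=2^h\beta,\qquad u=\alpha/G\ge1/(Bb).
\]
The agents who stopped at rung $h$ are the \emph{contenders}. Their average value so far is at most $8u$, and they all have the same remaining value, which we call $s_{K+1}$. Every other agent now has a private good that carries her entire remaining value. Define
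\[
s_0=0,\qquad s_\ell=\min\Big\{\frac12,\ \frac{uB\,2^{(1+\theta)\ell}}Z\Big\}\quad(1\le\ell\le K).
\]
As $\theta>-1$, we have $s_0\le s_1\le\dots\le s_{K+1}$.

Proceed through the stages $\ell=K,K-1,\dots,0$. At the start of stage $\ell$, each batch has $2^\ell$ contenders, with remaining value $s_{\ell+1}$. A good arrives that all contenders value at $s_{\ell+1}-s_\ell$. If $\ell\ge1$, the richer half of the contenders in each batch then leave, and each has a private good of value $s_\ell$. In the end one \emph{finalist} remains in each batch, and every agent's values sum to one.

The good of stage $\ell$ raises the contenders' average value by at most $s_{\ell+1}/(B2^\ell)$. Removing the richer halves does not raise it. So the finalists' average value is at most
\[
8u+\frac1{Bb}+\sum_{\ell=1}^K\frac{s_\ell}{B2^{\ell-1}}\le8u+u+2u=11u .
\]
By convexity, $\sum_iU_i^{-q}\ge B(11\alpha/G)^{-q}$.

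The benchmark gives the finalist of batch $j$ all of the ladder good $j+h$, which is worth $\alpha$ to her. Every other agent gets her private good. Agents with $w_i\ge1/2$ contribute at most $2^qn$ to $S$. Since $1-q(1+\theta)=\theta$, those who leave at a stage with $s_\ell<1/2$ contribute at most
\[
\sum_{\ell=1}^KB2^\ell\Big(\frac{uB\,2^{(1+\theta)\ell}}Z\Big)^{-q}=B(uB)^{-q}Z^{1+q}.
\]
Therefore
\[
S\le B\alpha^{-q}\Big(1+\frac nB(2\alpha)^q+Z^{1+q}\Big(\frac GB\Big)^q\Big).
\]
Finally, $B\ge nH/(2G)$ and $2\alpha\le2^{H+1}G/(Bb)\le2^{H+3}HG/n$. Hence $S\le B\alpha^{-q}(1+E_1+E_2)$, and the lemma follows.
\end{proof}

In each case below we choose $H$ and then take the largest $K$ with $G\le\Phi$, so that $G>\Phi/2$. In all cases $4H^2\le\Phi\le n^{0.51}$ and $2^H\le n^{0.1}$, so the hypotheses of Lemma~\ref{lem:chain} hold. It remains to check that $(1+E_1+E_2)^{1/q}=O(1)$.

\medskip\noindent\emph{Case I: $L^{-1/2}\le q\le1/2$.}
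Take $H=\lceil1/q\rceil$. Here $G^{1+q}=O(n^q)$ and $(2^{H+3}H)^q=O(1)$, so $E_1=O(1/H)=O(q)$. As $\theta\ge1/3$, we have $Z=O(2^{\theta K})$, and so $Z^{1+q}=O((G/H^2)^{1-q})$. Hence $E_2=O(G^{1+q}n^{-q}H^{q-2})=O(q)$. Finally, $(1+O(q))^{1/q}=O(1)$.

\medskip\noindent\emph{Case II: $1/2\le q\le2$.}
Take $H=\lceil W/10\rceil$. We have
\[
\Phi^{1+q}n^{-q}=W^{(1+q)/2}\Lambda^{-1-q}n^{-(q-1)_+/2}\le W^{3/2}e^{-W/2}.
\]
Thus $E_1=O(4^HHW^{3/2}e^{-W/2})=O(1)$. Since $K=O(L)$ and $|\theta|\ge|q-1|/3$, summing the geometric series gives $Z=O(\Lambda\max\{1,2^{\theta K}\})$. For $q\le1$ it follows that
\[
E_2=O\big(\Lambda^{1+q}G^{1+q}n^{-q}H^{q-2}\big)=O\big(W^{(1+q)/2}H^{q-2}\big)=O(1).
\]
For $q\ge1$ it follows that $E_2=O\big(\Lambda^{1+q}(W/(H\Lambda^2))^q\big)=O(1)$.

\medskip\noindent\emph{Case III: $2\le q<\infty$.}
Take $H=\lceil L/10\rceil$. Now $\theta\le-1/3$, so $Z\le4$ and $E_2^{1/q}=O(G^2/(nH))=O(1)$. Also $E_1^{1/q}=O(2^HHG^{3/2}/n)=O(1)$. Use $(1+E_1+E_2)^{1/q}\le1+E_1^{1/q}+E_2^{1/q}$.

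\medskip
For $p=-\infty$, use the instance for $q=L$ and the inequalities $\M_{-\infty}\le\M_{-L}\le e\,\M_{-\infty}$. This completes the proof of Theorem~\ref{thm:lower}.

\subsection{Lower Bound for Universal Allocations}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Let $K=\lfloor\sqrt L/5\rfloor$ and $\mathcal J=\{K+1,\dots,2K\}$. A \emph{block} consists of one good and, for each $j\in\mathcal J$, a class of $N_j=2^{4Kj}$ agents who value this good at $2^{-j^2}$. A block has at most $n^{1/4}$ agents. Form $F\ge n^{3/4}/2$ disjoint blocks and add a closing good for all $n$ agents.

For $k\in\mathcal J$, consider the exponent $p=2K/(2K+k)\in[\frac12,\frac23]$. If class $j$ receives a fraction $x$ of its block's good, the sum of the $p$th powers of the resulting values is at most
\[
N_j^{1-p}\big(2^{-j^2}x\big)^p=\big(2^{k^2-(j-k)^2}x\big)^p,
\]
with equality for an equal split. Giving the good of every block to class $k$ shows that $n\,\OPT_p^p\ge F2^{pk^2}$.

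Now fix any allocation, with values $U$. Let $x_j$ be the fraction received by class $j$, averaged over the blocks, so that $\sum_jx_j\le1$. Put $d_{jk}=2^{-(j-k)^2/2}$; its sum over either index is at most $4$. The closing good contributes at most $n^{1-p}\le\sqrt n$ to $\sum_iU_i^p$. By subadditivity and concavity of $y^p$, and then by H\"older's inequality with $p/(1-p)\ge1$,
\[
\Big(\frac{\M_p(U)}{\OPT_p}\Big)^p\le\sum_j(d_{jk}^2x_j)^p+\frac{\sqrt n}F\le2\Big(\sum_jd_{jk}x_j\Big)^p+2n^{-1/4}.
\]
By averaging, some $k\in\mathcal J$ has $\sum_jd_{jk}x_j\le4/K$. For the corresponding exponent, $\M_p(U)/\OPT_p=O(1/K)$.
\end{proof}

\section{Conclusion and Future Work}

Under the scaling assumption, the optimal competitive ratio for $p$-mean welfare is $\Theta(\Phi(n,p))$, and the extra cost of using one allocation for all $p$ is $\Theta(\sqrt{\log n})$. We have not optimized the constants. The rule $\Rescue$ uses each agent's exact remaining value, and it would be interesting to know how much of the improvement near $p=-1$ survives when total values are only predicted approximately. Another open direction is to find the best universal guarantee for all symmetric, concave, and homogeneous welfare functions.

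\end{document}
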